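\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GT}{\mathrm{G}_2}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\slf}{\mathfrak{sl}(4,\mathbb R)}
\newcommand{\g}{\mathfrak g}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\SM}{S^3\times S^3}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
  \LARGE\bfseries\boldmath Half-flat structures on \(\SM\) by matrix inversion
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
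  We give a short proof of the theorem of Madsen and Salamon that
  left-invariant half-flat \(\SU(3)\)-structures on \(\SM\), in a fixed
  cohomology class, are parametrised by commuting pairs of symmetric
  trace-free \(4\times4\) matrices. The defining equations are linear in
  the inverse of the fundamental \(2\)-form. They say that this inverse is
  symmetric and commutes with a given matrix, and both properties survive
  inversion. No structure constants or tensor product decompositions are
  needed.
\end{abstract}

\section{Introduction}

An oriented hypersurface in a manifold with holonomy \(\GT\) inherits an
\(\SU(3)\)-structure \((\omega,\gamma)\) for which the \(3\)-form
\(\gamma\) and the \(4\)-form \(\omega^2\) are closed. Hitchin
\cite{Hitchin} showed how the ambient metric can be recovered from such a
pair by a Hamiltonian flow, and Chiossi and Salamon \cite{CS} named these
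structures \emph{half flat}. The left-invariant ones on \(\SM\) underlie
many complete \(\GT\)-metrics of cohomogeneity one, including those of
Foscolo, Haskins and Nordstr\"om \cite{FHN}.

Our subject is the description of these invariant structures by Madsen and
Salamon \cite[Theorem~1]{MS}. Let \(V\) be the space of real symmetric
trace-free \(4\times4\) matrices. Their theorem realises the set
\(\mathcal H_c\) of invariant half-flat structures with \([\gamma]=c\)
inside the variety of pairs \((Q,P)\in V\oplus V\) with \([Q,P]=0\).

The argument of \cite{MS} splits the cotangent space as \(A\oplus B\),
according to the two factors, and then has three ingredients. The first is
that \(d(\omega^2)=0\) forces a non-degenerate \(\omega\) into
\(A\otimes B\). This is stated there without proof; Butruille
\cite[Lemma~2.2]{Butruille} obtains it by expanding \(\omega^3\) and
\(\omega\wedge d\omega\) in a coframe. The second is an explicit
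isomorphism \(A\otimes B\cong V\). The third is that the equivariant map
\(V\otimes V\to A\oplus B\) defined by \(\omega\wedge\gamma\) is the
commutator. To justify this in full, one either multiplies out the forms,
or decomposes \(V\otimes V\) and checks that two constants are non-zero.

We replace these three steps by one observation. In
Section~\ref{sec:forms}, \emph{all} invariant \(2\)-forms are regarded as
trace-free \(4\times4\) matrices acting on \(\Lambda^2\bR^4\). Wedging with
\(\omega^2\) then amounts to taking the trace against \(\omega^{-1}\). The
equations \(d(\omega^2)=0\) and \(\omega\wedge\gamma=0\) therefore become
orthogonality relations, which say that \(\omega^{-1}\) is symmetric and
commutes with \(Q\). The same must then hold for \(\omega\). This proves
the theorem, together with a converse, in Section~\ref{sec:para}.

Section~\ref{sec:further} is not needed for that proof. There we confirm
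that our matrices are exactly those of \cite{MS}, recover the description
of the moduli space, and determine which commuting pairs belong to
\(\mathcal H_c\).

Several of the ideas used here are borrowed. The statement is that of
\cite{MS}, as is the use of a primitive of the exact part of \(\gamma\) to
define \(Q\). It was preceded by Schulte-Hengesbach's classification
\cite[Chapter~5]{SH}, and Singhal \cite{Singhal} has carried the method of
\cite{MS} over to nearly half-flat structures. The isomorphism
\(\slf\cong\so(3,3)\) behind Lemma~\ref{lem:klein} is the infinitesimal
Klein correspondence, and the duality between \(\omega^2\) and
\(\omega^{-1}\) is standard linear algebra. Testing \(\omega\wedge\gamma\)
by contraction with vector fields comes from Hitchin's interpretation of
this form as a moment map, in the proof of \cite[Theorem~8]{Hitchin}. Our
contribution is to combine these facts so that the equations are solved for
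\(\omega^{-1}\) first.

\section{Invariant forms}
\label{sec:forms}

We view \(M=\SM\) as the group \(\mathrm{Spin}(4)\), with Lie algebra
\(\g=\so(4)\). ``Invariant'' means left-invariant, so invariant forms are
elements of \(\Lambda^*\g^*\). Right translations act on them through the
adjoint action of \(\SO(4)\). By averaging over \(M\), an exact invariant
form has an invariant primitive. We have \(H^2(M,\bR)=0\), and each class
\(c\in H^3(M,\bR)\cong\bR^2\) contains a bi-invariant form \(\gamma_c\),
namely a combination of the volume forms of the two factors.

An invariant \(\SU(3)\)-structure is a pair that can be written as
\begin{equation}
  \label{eq:model}
  \omega=\sum_{i=1}^3\re\zeta^i\wedge\im\zeta^i,\qquad
  \gamma=\re(\zeta^1\wedge\zeta^2\wedge\zeta^3),
\end{equation}
where the real and imaginary parts of the \(\zeta^i\) form a basis of
\(\g^*\). It belongs to \(\mathcal H_c\) if \(\omega^2\) and \(\gamma\) are
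closed and \([\gamma]=c\). Thus every element of \(\mathcal H_c\) satisfies
\begin{equation}
  \label{eq:hf}
  \omega^3\neq0,\quad d\gamma=0,\quad[\gamma]=c,\quad
  d(\omega^2)=0,\quad\omega\wedge\gamma=0.
\end{equation}

\paragraph{Two-forms as matrices.}
Identify \(\Lambda^2\bR^4\) with \(\g\) by \(x\wedge y=xy^T-yx^T\), and let
\(f_1,\dots,f_4\) be the standard basis of \(\bR^4\). The Lie algebra
\(\slf=\g\oplus V\) acts on \(\g\) by
\[
  \rho_S(x\wedge y)=Sx\wedge y+x\wedge Sy,
  \quad\text{that is,}\quad \rho_SX=SX+XS^T.
\]
Viewing \(\rho_S\) as a \(6\times6\) matrix in the basis
\(f_{ij}=f_i\wedge f_j\), \(i<j\), we have
\begin{equation}
  \label{eq:rho}
  \rho_{[S,S']}=[\rho_S,\rho_{S'}],\qquad
  \rho_{S^T}=(\rho_S)^T,\qquad
  \rho_X=\ad_X\quad(X\in\g).
\end{equation}
The wedge product \(\Lambda^2\bR^4\times\Lambda^2\bR^4\to\Lambda^4\bR^4=\bR\)
is a non-degenerate symmetric form \(h\) on \(\g\). It is preserved by
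\(\mathrm{SL}(4,\bR)\), so each \(\rho_S\) is \(h\)-skew and defines an
invariant \(2\)-form
\[
  \omega_S(X,Y)=h(X,\rho_SY).
\]

\begin{lemma}
  \label{lem:klein}
  The map \(S\mapsto\omega_S\) is an \(\SO(4)\)-equivariant isomorphism
  \(\slf\to\Lambda^2\g^*\). It carries \(\g\) onto \(d\g^*\), which is the
  space of closed invariant \(2\)-forms.
\end{lemma}
\begin{proof}
  Equivariance is clear. If \(\rho_S=0\), then
  \(x\wedge Sx\wedge y=x\wedge\rho_S(x\wedge y)=0\) for all \(x,y\). Every
  non-zero vector is then an eigenvector, so \(S\) is scalar and hence
  zero. As both spaces have dimension \(15\), the map is an isomorphism.
  For \(Z\in\g\) and \(\xi=h(\cdot,Z)\),
  \[
    \omega_Z(X,Y)=h(X,[Z,Y])=-h([X,Y],Z)=d\xi(X,Y).
  \]
  So \(\g\) maps onto \(d\g^*\), and this contains every closed invariant
  \(2\)-form because \(H^2(M,\bR)=0\).
\end{proof}

We equip \(\slf\) with the \(\ad\)-invariant symmetric form
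\(\langle S,S'\rangle=\tr(\rho_S\rho_{S'})\). By \eqref{eq:rho}, \(\rho\)
sends \(\g\) to skew-symmetric matrices and \(V\) to symmetric ones. The
two summands are therefore orthogonal and the form is negative definite on
\(\g\), whence
\begin{equation}
  \label{eq:perp}
  \g^\perp=V.
\end{equation}

\section{Parametrising half-flat pairs}
\label{sec:para}

Let \(\omega\) be a non-degenerate invariant \(2\)-form. Any invariant
\(2\)-form can be written as \(\sigma=\omega(\cdot,L\,\cdot)\) for an
endomorphism \(L\) of \(\g\), and then
\begin{equation}
  \label{eq:trace}
  \sigma\wedge\omega^2=\tfrac16\tr(L)\,\omega^3.
\end{equation}
Indeed, in a basis for which \(\omega=\eta^{12}+\eta^{34}+\eta^{56}\), both
sides equal \(\frac13(\sigma_{12}+\sigma_{34}+\sigma_{56})\,\omega^3\).
This one linear function of \(\sigma\) detects the last two equations of
\eqref{eq:hf}:

\begin{lemma}
  \label{lem:test}
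  For \(\omega\) as above and any invariant \(3\)-form \(\gamma\),
  \begin{enumerate}
  \item[\textup{(i)}] \(d(\omega^2)=0\) if and only if
    \(d\xi\wedge\omega^2=0\) for all \(\xi\in\g^*\);
  \item[\textup{(ii)}] \(\omega\wedge\gamma=0\) if and only if
    \(\iota_X\gamma\wedge\omega^2=0\) for all \(X\in\g\).
  \end{enumerate}
\end{lemma}
\begin{proof}
  The invariant \(6\)-form \(d(\xi\wedge\omega^2)\) vanishes by Stokes'
  theorem, and \(\iota_X(\gamma\wedge\omega^2)\) vanishes because
  \(\gamma\wedge\omega^2\) has degree \(7\). Hence
  \[
    d\xi\wedge\omega^2=\xi\wedge d(\omega^2),\qquad
    \iota_X\gamma\wedge\omega^2=2\,\omega\wedge\gamma\wedge\iota_X\omega.
  \]
  Both \(\xi\) and \(\iota_X\omega\) range over all of \(\g^*\), and a
  \(5\)-form whose product with every \(1\)-form vanishes is zero.
\end{proof}

We can now prove the result of Madsen and Salamon, in the following precise
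form.

\begin{theorem}
  \label{thm:main}
  For each \(c\in H^3(M,\bR)\), the formulae
  \[
    \omega=\omega_P,\qquad\gamma=\gamma_c+d\omega_Q
  \]
  define an \(\SO(4)\)-equivariant bijection between the invariant
  solutions of \eqref{eq:hf} and those points of the commuting variety
  \[
    \{(Q,P)\in V\oplus V\colon\,[Q,P]=0\}
  \]
  for which \(\rho_P\) is invertible. In particular, they identify
  \(\mathcal H_c\) with a subset of this variety.
\end{theorem}
\begin{proof}
  A closed invariant \(3\)-form \(\gamma\) in the class \(c\) differs from
  \(\gamma_c\) by the differential of an invariant \(2\)-form. By
  Lemma~\ref{lem:klein}, \(\gamma=\gamma_c+d\omega_Q\) for a unique
  \(Q\in V\). Similarly, an invariant \(2\)-form is \(\omega=\omega_P\) for
  a unique \(P\in\slf\), and it is non-degenerate precisely when \(\rho_P\)
  is invertible. These correspondences are equivariant. It remains to show,
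  for non-degenerate \(\omega\), that the last two equations of
  \eqref{eq:hf} hold if and only if \(P\in V\) and \([Q,P]=0\).

  The inverse of \(\rho_P\) is again \(h\)-skew, so Lemma~\ref{lem:klein}
  provides \(R\in\slf\) with \(\rho_R=\rho_P^{-1}\). Inverting a matrix
  preserves both symmetry and commutation with a given matrix. Since
  \(\rho\) is injective, \eqref{eq:rho} gives
  \[
    P\in V\iff R\in V,\qquad [Q,P]=0\iff[Q,R]=0.
  \]
  We may therefore work with \(R\) in place of \(P\). As
  \(\omega_S=\omega(\cdot,\rho_R\rho_S\,\cdot)\), equation \eqref{eq:trace}
  reads
  \[
    \omega_S\wedge\omega^2=\tfrac16\langle S,R\rangle\,\omega^3
    \qquad(S\in\slf).
  \]

  By Lemmas~\ref{lem:klein} and~\ref{lem:test}(i), \(d(\omega^2)=0\) if and
  only if \(R\in\g^\perp=V\). Suppose that this holds, so that every closed
  invariant \(2\)-form has zero product with \(\omega^2\). For \(X\in\g\),
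  Cartan's formula, the bi-invariance of \(\gamma_c\) and equivariance give
  \[
    d\iota_X\gamma=\mathcal L_X\gamma=d\mathcal L_X\omega_Q=d\omega_{[X,Q]}.
  \]
  Thus \(\iota_X\gamma-\omega_{[X,Q]}\) is closed, and
  \[
    \iota_X\gamma\wedge\omega^2
    =\tfrac16\langle[X,Q],R\rangle\,\omega^3
    =\tfrac16\langle X,[Q,R]\rangle\,\omega^3.
  \]
  By Lemma~\ref{lem:test}(ii), \(\omega\wedge\gamma=0\) if and only if
  \([Q,R]\in\g^\perp=V\). A commutator of symmetric matrices is
  skew-symmetric, so this means \([Q,R]=0\).
\end{proof}

\section{Further consequences}
\label{sec:further}

\paragraph{The standard coframe.}
To compare our parameters with those of \cite{MS}, put
\[
  u_1,v_1=f_{12}\pm f_{34},\qquad
  u_2,v_2=f_{13}\pm f_{42},\qquad
  u_3,v_3=f_{14}\pm f_{23},
\]
with the upper signs for the \(u_i\). The matrices \((-u_1,-u_2,-u_3)\) and
\((v_1,v_2,v_3)\) form two commuting triples, each of which multiplies like
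the unit quaternions \(\mathbf i,\mathbf j,\mathbf k\). Consequently, the
coframe dual to \(e_{2i-1}=\frac12u_i\), \(e_{2i}=-\frac12v_i\) satisfies
\(de^1=e^{35}\), \(de^2=e^{46}\) and their cyclic analogues. We write
\(\gamma_c=ae^{135}+be^{246}\).

For \(S=u_iv_j\in V\) we have \(\rho_Su_k=-2\delta_{ik}v_j\) and
\(\rho_Sv_k=-2\delta_{jk}u_i\). The six elements \(u_i,v_i\) are
\(h\)-orthogonal with \(h(u_i,u_i)=2=-h(v_i,v_i)\), so
\[
  \omega_{u_iv_j}=e^{2i-1}\wedge e^{2j}.
\]
The isomorphism of \cite[Lemma~1]{MS} is
\(e^{2i-1}\otimes e^{2j}\mapsto u_iv_j\). Hence the matrices \(Q,P\) of
Theorem~\ref{thm:main} are the ones used there.

\paragraph{The moduli space.}
The diagonal elements of \(V\) are
\[
  D(p)=\sum_ip_iu_iv_i
  =\diag(-p_1{-}p_2{-}p_3,\ -p_1{+}p_2{+}p_3,\ p_1{-}p_2{+}p_3,\ p_1{+}p_2{-}p_3)
\]
for \(p\in\bR^3\). Permuting the four entries gives the action of \(S_4\)
on \(\bR^3\) generated by permutations of the \(p_i\) and changes of two
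signs. The eigenvalues of \(\rho_{D(p)}\) are \(\pm2p_i\), and
\(\tr D(p)^3=-24p_1p_2p_3\). The invertibility condition in
Theorem~\ref{thm:main} is therefore \(\tr(P^3)\neq0\).

As noted in \cite{MS}, \(\mu(Q,P)=[Q,P]\) is the moment map of \(\SO(4)\)
on \(V\oplus V\cong T^*V\). We recover \cite[Corollary~1]{MS} in the
following form; note that the whole symplectic quotient requires \(S_4\) in
place of the \(S_3\) written there.

\begin{corollary}
  The set \(\mathcal H_c/\SO(4)\) is a subset of
  \[
    \mu^{-1}(0)/\SO(4)\cong(\bR^3\oplus\bR^3)/S_4,
  \]
  and it also injects into \((\bR^3\oplus\bR^3)/S_3\).
\end{corollary}
\begin{proof}
  Commuting symmetric matrices have a common orthonormal eigenbasis.
  However it is ordered, this basis can be oriented by changing the sign of
  one vector. So each orbit in \(\mu^{-1}(0)\) meets the diagonal pairs
  \((D(q),D(p))\) in exactly one \(S_4\)-orbit. On \(\mathcal H_c\) we have
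  \(p_1p_2p_3\neq0\), so a unique even change of signs gives the \(p_i\) a
  common sign. After this, only their permutations remain.
\end{proof}

\paragraph{Normalisation and positivity.}
Finally, we locate \(\mathcal H_c\) in the commuting variety; by
equivariance it is enough to treat diagonal pairs. The metric coefficients
below appear in \cite[Section~5]{MS}, and the quartic
\[
  \lambda=\det(Q)+\tfrac{a-b}6\tr(Q^3)+\tfrac{ab}2\tr(Q^2)+(ab)^2
\]
in \cite[Section~3]{MS}. For \(Q=D(q)\) and \(\{i,j,k\}=\{1,2,3\}\), we have
\(\tr(Q^2)=4(q_1^2+q_2^2+q_3^2)\) and
\(\det(Q)=(q_i^2-q_j^2-q_k^2)^2-4q_j^2q_k^2\), so that
\[
  \lambda=(q_i^2-q_j^2-q_k^2-ab)^2-4(q_jq_k+aq_i)(q_jq_k-bq_i).
\]

\begin{proposition}
  The pair \((Q,P)=(D(q),D(p))\) lies in \(\mathcal H_c\) if and only if
  \[
    (\tr P^3)^2=-144\lambda\qquad\text{and}\qquad
    p_jp_k(q_jq_k+aq_i)>0\quad\text{whenever }\{i,j,k\}=\{1,2,3\}.
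  \]
\end{proposition}
\begin{proof}
  Either side implies \(p_1p_2p_3\neq0\), which we assume. The equation
  says \(-\lambda=4(p_1p_2p_3)^2\). By Theorem~\ref{thm:main}, we only have
  to decide when \((\omega,\gamma)\) has the form \eqref{eq:model}. Define
  a symmetric bilinear form \(g\) by
  \begin{equation}
    \label{eq:g}
    g(X,Y)\,\omega^3=3\,\iota_X\gamma\wedge\iota_Y\gamma\wedge\omega.
  \end{equation}
  For a pair \eqref{eq:model}, this is the metric \(\sum|\zeta^i|^2\),
  whose volume form is \(\omega^3/6\).

  Let \(W_i\) be the span of \(e_{2i-1},e_{2i}\). In our case,
  \(\omega=p_1e^{12}+p_2e^{34}+p_3e^{56}\) and
  \[
    \gamma=e^1\wedge(ae^{35}+q_3e^{36}+q_2e^{45}-q_1e^{46})
    +e^2\wedge(q_1e^{35}-q_2e^{36}-q_3e^{45}+be^{46}).
  \]
  As \(\gamma\in W_1^*\otimes W_2^*\otimes W_3^*\), the \(W_i\) are
  \(g\)-orthogonal. By \eqref{eq:g} and cyclic symmetry, \(g|_{W_i}\) has
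  matrix
  \[
    G_i=\frac1{2p_jp_k}
    \begin{pmatrix}
      2(q_jq_k+aq_i)&q_i^2-q_j^2-q_k^2-ab\\
      q_i^2-q_j^2-q_k^2-ab&2(q_jq_k-bq_i)
    \end{pmatrix},
  \]
  with determinant \(-\lambda/(2p_jp_k)^2\). For an \(\SU(3)\)-structure,
  each \(G_i\) is positive definite and
  \(\prod_i\det G_i=(p_1p_2p_3)^2\). This gives the stated conditions.

  Conversely, the conditions make each \(G_i\) positive definite with
  determinant \(p_i^2\). Choose a basis \(Z,\bar Z\) of \(W_1\otimes\bC\)
  consisting of \(g\)-null vectors, with dual basis
  \(\zeta^1,\bar\zeta^1\). By \eqref{eq:g}, \((\iota_Z\gamma)^2=0\). Hence
  \(2\iota_Z\gamma=\zeta^2\wedge\zeta^3\) with
  \(\zeta^i\in W_i^*\otimes\bC\), and
  \(\gamma=\re(\zeta^1\wedge\zeta^2\wedge\zeta^3)\). Define \(t_i\in\bR\)
  by \(\re\zeta^i\wedge\im\zeta^i=t_i\,\omega|_{W_i}\). Then \eqref{eq:g}
  gives \(g|_{W_i}=t_jt_k|\zeta^i|^2\), so the \(t_i\) are non-zero and
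  have a common sign. Conjugating all the \(\zeta^i\) if necessary, we take
  them to be positive. Now \(p_1^2=\det G_1=(t_1t_2t_3p_1)^2\) forces
  \(t_1t_2t_3=1\), and \eqref{eq:model} holds for the forms
  \(\zeta^i/\sqrt{t_i}\).
\end{proof}

\begin{remark}
  Prescribing the orientation defined by \(\omega^3\) fixes the sign of
  \(\tr(P^3)\). For the positive sign, the equation becomes the
  normalisation \(\tr(P^3)=12\sqrt{-\lambda}\) of \cite{MS}. The
  inequalities cannot be omitted: if \(c=0\), \(q=(1,1,1)\) and
  \(p=(s,-s,-s)\) with \(4s^6=3\), then the equation holds but \(g\) is
  indefinite.
\end{remark}

\end{document}
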